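\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{Def}{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[A converse of Koornwinder's theorem]{Askey-Wilson weights in several
variables: a converse of Koornwinder's theorem and a six parameter family}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask for which weight functions of type $BC_n$ the Gram-Schmidt process
along the dominance partial order produces an orthogonal basis. We consider
all weights with a positive, real analytic density with respect to the Weyl
measure, excluding those for which the reciprocal of the density is entire.
For $n\geq 4$ we prove that there are exactly three families of solutions:
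the determinantal weights, Koornwinder's multivariable Askey-Wilson weights,
and a family with $t=0$ which has six boundary parameters instead of four.
No product form and no difference equation is assumed. The base $q$ and the
$q$-difference operator are recovered from the first pole of a generating
function of Gram matrix entries. For the six parameter family we prove
orthogonality in every rank by constructing $n-1$ commuting $q$-difference
operators.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Every weight function in one variable has orthogonal polynomials. To single
out the Askey-Wilson polynomials \cite{AW} one therefore needs a further
condition, usually a second order $q$-difference equation. In several
variables orthogonality is itself a strong condition. The symmetric
monomials are only partially ordered by dominance, and the Gram-Schmidt
process gives no reason for polynomials with incomparable degrees to be
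orthogonal. The basic theorems of Macdonald \cite{M} and Koornwinder
\cite{Ko} say that they are orthogonal nevertheless, for certain explicit
weights. The known proofs start from operators adapted to the weight. These
operators are explained by the double affine Hecke algebra, see Sahi
\cite{S}, and Noumi and Stokman \cite{NS} for a detailed account in rank one.

\subsection{}
In this paper we go in the opposite direction for the root system $BC_n$.
We assume only the orthogonality, and we determine the weight. The product
over the roots, the parameters $q$ and $t$, the Askey-Wilson weight and the
$q$-difference operator all come out as consequences. In \cite[1.2]{NS} the
Askey-Wilson polynomials are described as apparently the most general family
of their kind. Our classification (theorem 2.5) gives a precise form to this
in several variables. In particular, if Macdonald's interaction factor is
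present with $q\neq0$ and $t\neq 0,q$, then the one variable factor of the
weight has to be the Askey-Wilson weight.

\subsection{}
The expected converse of Koornwinder's theorem fails in one place. For $t=0$
and arbitrary $q$ one may insert two additional parameters in the
Askey-Wilson weight, and orthogonality persists in every rank (theorem 2.4).
The classification shows that a seventh parameter is impossible, and that
for $t\neq 0,q$ already a fifth is impossible.

\subsection{}
Macdonald \cite{M} and van Diejen \cite{vD1} point out that orthogonality
along a partial order is an exceptional property of a weight. Kerov \cite{Ke}
studied a related question for multiplicative scalar products on symmetric
functions. For weights which are assumed to factorize over the roots,
Ruijsenaars \cite{Ru} and van Diejen \cite{vD2} obtained plane wave
asymptotics, and van Diejen, de la Maza and Ryom-Hansen \cite{DMR} treated
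weights of Bernstein-Szeg\H{o} type. Our functions $\Psi$ in section 5 are
one-particle versions of their plane waves. The six parameter weight is a
special case of Gustafson's \cite{G} weight for $Sp(n)$. We know of no
earlier proof of its orthogonality property for $q\neq0$, and of no earlier
classification for $BC_n$.

\subsection{}
Section 2 contains the statements. In section 3 we treat the six parameter
family. The operators are built from first order operators of the kind used
by Kalnins and Miller \cite{KM} in rank one and by Rains \cite{Ra} in higher
rank. In section 4 we show that orthogonality forces the weight to
factorize, by a half-space argument as in Helson and Lowdenslager \cite{HL}.
In section 5 we construct approximate orthogonal polynomials, and show that
their inner products are quadratically small for incomparable degrees. This
doubles a radius of convergence, a mechanism known for orthogonal polynomials
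on the circle from Deift and \"Ostensson \cite{DO} and Simon \cite{Si}. In
section 6 the first pole gives a $q$-difference operator and the form of the
weight. In section 7 we exclude the fifth and sixth parameter for $t\neq0$.

\subsection{}
\emph{Notations:} We write $(u;q)_\infty=\prod_{k\geq0}(1-uq^k)$. A symbol
$\pm$ in an argument indicates a product over both signs, so
$f(x^{\pm}y^{\pm})$ has four factors. We put $X(u)=u+u^{-1}$ and
$X_i=X(x_i)$. Integrals over the torus $\T^n=\{|x_i|=1\}$ are taken with
respect to the normalized Haar measure. The coefficient of $z^N$ in a Laurent
series on the unit circle is denoted by $[z^N]$. For $\xi\in\mathbb R^n$ the
$\xi$-degree of a Laurent polynomial is the maximum of
$\langle\beta,\xi\rangle$ over its exponents $\beta$. It extends to rational
functions by subtraction. We call $\xi$ generic if its coordinates are
linearly independent over $\mathbb Q$.

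\section{The weight functions}

\subsection{}
Let $W_n$ be the group of permutations and inversions of $x_1,\ldots,x_n$,
with sign character $\operatorname{sgn}$. For $\beta\in\Z^n$ put
$s_r(\beta)=\beta_1+\cdots+\beta_r$. The dominance order is defined by
$\beta\leq\beta'$ if $s_r(\beta)\leq s_r(\beta')$ for all $r$. We write
$[\beta]=\sum_{w\in W_n}\operatorname{sgn}(w)x^{w\beta}$, and
$\delta=[\varrho]$ with $\varrho=(n,\ldots,2,1)$ for the Weyl denominator.
A \emph{regular weight} is a function
\[
\Delta=|\delta|^2\rho
\]
on $\T^n$, where $\rho$ is $W_n$-invariant, real analytic and strictly
positive.

\subsection{}
For a partition $\lambda$ with at most $n$ parts let $m_\lambda$ be the sum
over the $W_n$-orbit of $x^\lambda$. Let $P_\lambda$ be the unique element of
$m_\lambda+\operatorname{span}\{m_\mu\mid\mu<\lambda\}$ which is orthogonal
in $L^2(\T^n,\Delta)$ to all $m_\mu$ with $\mu<\lambda$.

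\begin{Def}
The weight $\Delta$ has property \textup{(D)} if $P_\lambda$ and $P_\mu$ are
orthogonal for all $\lambda\neq\mu$.
\end{Def}

\subsection{}
Let $q,t\in(-1,1)$. Let $a_1,\ldots,a_M$ be points of the open unit disc
which are real or occur in conjugate pairs. Then
\begin{equation}\label{weight}
\Delta(x;a_1,\ldots,a_M;q,t)=
\prod_{i=1}^n\frac{(x_i^{\pm2};q)_\infty}{\prod_{s=1}^M(a_sx_i^{\pm};q)_\infty}
\prod_{i<j}\frac{(x_i^{\pm}x_j^{\pm};q)_\infty}{(tx_i^{\pm}x_j^{\pm};q)_\infty}
\end{equation}
is a regular weight. Parameters $a_s=0$ are allowed. For $M=4$ it is
Koornwinder's weight, and for $M=4$, $n=1$ it is the Askey-Wilson weight.

\subsection{}
Our first result is proved in section 3.

\begin{thm}
For $q\neq0$ and all $n$, the weight $\Delta(x;a_1,\ldots,a_6;q,0)$ has
property \textup{(D)}.
\end{thm}

\subsection{}
The main result is the following classification.

\begin{thm}
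Let $n\geq4$ and let $\Delta=|\delta|^2\rho$ be a regular weight. Assume that
$1/\rho$ does not extend to a holomorphic function on $(\C^*)^n$. Then
$\Delta$ has property \textup{(D)} if and only if it is a constant multiple of
one of the following weights.

{\bf (i)} $|\delta|^2\prod_i\omega(x_i)$, for a function $\omega$ of one
variable.

{\bf (ii)} $\Delta(x;a_1,\ldots,a_4;q,t)$ with $q\neq0$.

{\bf (iii)} $\Delta(x;a_1,\ldots,a_6;q,0)$ with $q\neq0$.
\end{thm}

In case {\bf (i)} property (D) is classical, since $\delta P_\lambda$ is a
determinant of orthogonal polynomials in one variable. In case {\bf (ii)} it
is Koornwinder's theorem \cite{Ko}. It is stated there for $0<q<1$, and it
extends to all parameters in 2.3 because the inner products of the
$P_\lambda$ are real analytic in $q$, $t$ and the coefficients of
$\prod_s(1-a_su)$. Case {\bf (iii)} is theorem 2.4. The necessity is proved in
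sections 4--7.

\subsection{}
We make no claim about weights which are not regular, about ranks two and
three, or about the case that $1/\rho$ is entire. The last case plays the
role of $q=0$ and contains the weights of \cite{DMR}. Some condition on the
rank is needed. For $n=2$ the substitution $x_1=uv$, $x_2=u/v$ turns a
density $\omega(x_1x_2)\omega(x_1/x_2)$ into $\omega(u^2)\omega(v^2)$. The
determinantal construction in $u,v$ then shows that (D) holds for every
$\omega$ with $\omega(u)=\omega(u^{-1})$.

\section{The six parameter family}

\subsection{}
In this section $\Delta=\Delta(x;a_1,\ldots,a_6;q,0)$ with $q\neq0$, and we
fix a square root of $q$. Let $1\leq r\leq n-1$. For a Laurent polynomial $g$
in one variable put
\[
(\mathcal D_gf)(x)=\sum_{\epsilon\in\{\pm1\}^r}
\frac{\prod_{i\leq r}g(x_i^{\epsilon_i})}
{\prod_{i\leq j\leq r}(1-x_i^{\epsilon_i}x_j^{\epsilon_j})}\,
f(q^{\epsilon_1/2}x_1,\ldots,q^{\epsilon_r/2}x_r,x_{r+1},\ldots,x_n).
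\]
On $W_r$-invariant Laurent polynomials this is an antisymmetrization over
$W_r$ divided by the Weyl denominator of $W_r$. So $\mathcal D_g$ preserves
these polynomials. We take
\[
g_1(u)=u^{r-n}\prod_{s=3}^6(1-a_su),\qquad
g_2(u)=(1-q^{-1/2}a_1u)(1-q^{-1/2}a_2u),
\]
and define
\[
M_rf=\sum_{w\in S_n/(S_r\times S_{n-r})}
w\left(\frac{\mathcal D_{g_1}\mathcal D_{g_2}f}
{\prod_{i\leq r<j}(X_i-X_j)}\right).
\]
The sum is a divided difference in the $X_i$. Hence $M_r$ preserves
$W_n$-invariant Laurent polynomials.

\subsection{}
Put $b_{n-1}=a_3a_4a_5a_6$, and $b_r=0$ for $r<n-1$.

\begin{lem}
We have $M_rm_\lambda\in E_r(\lambda)m_\lambda+
\operatorname{span}\{m_\mu\mid\mu<\lambda\}$ with
\[
E_r(\lambda)=q^{-s_r(\lambda)}(1-a_1a_2q^{\lambda_r-1})(1-b_rq^{\lambda_r}).
\]
\end{lem}
\begin{proof}
Let $\xi$ be generic and write $y_+=\max(y,0)$. The $\epsilon$-th denominator
of $\mathcal D_g$ has $\xi$-degree
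$2\sum_i(\epsilon_i\xi_i)_++\sum_{i<j}(\epsilon_i\xi_i+\epsilon_j\xi_j)_+$.
So the coefficients of $\mathcal D_{g_2}$ have degree at most zero. Since
$n-r\geq1$, the exponents of $g_1$ lie between $-(n-r)$ and $n-r+2$. So the
coefficients of $\mathcal D_{g_1}$ have degree at most
$(n-r)\sum_{i\leq r}|\xi_i|$. The product $\prod_{i\leq r<j}(X_i-X_j)$ has at
least this degree. Thus $M_r$ raises no $\xi$-degree, and it is triangular.

Now take $\xi_1>\cdots>\xi_n>0$. Equality in these estimates requires $w=1$,
and $\epsilon_1=\cdots=\epsilon_{r-1}=-1$ in both operators. The leading
coefficient for $\epsilon_r=-1$ is $1$. For $\epsilon_r=1$ the coefficient in
the critical degree is $-a_1a_2/q$ for $\mathcal D_{g_2}$ and $-b_r$ for
$\mathcal D_{g_1}$. This gives $E_r(\lambda)$.
\end{proof}

\subsection{}
The next lemma does not depend on the degree estimates.

\begin{lem}
The operator $M_r$ is symmetric for the bilinear form $\int fh\,\Delta$ on
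$W_n$-invariant Laurent polynomials.
\end{lem}
\begin{proof}
By analytic continuation we may assume that $|a_1|,|a_2|<|q|^{1/2}$. Put
$F=\mathcal D_{g_2}f$. By invariance, $\int(M_rf)h\,\Delta$ is
$2^r\binom nr$ times the integral of
\[
F(q^{1/2}x_1,\ldots,q^{1/2}x_r,x_{r+1},\ldots,x_n)\,h(x)\,
\frac{\Delta(x)\prod_{i\leq r}g_1(x_i)}
{\prod_{i\leq j\leq r}(1-x_ix_j)\prod_{i\leq r<j}(X_i-X_j)}.
\]
The denominators cancel against zeros of $\Delta$, and we can move
$x_1,\ldots,x_r$ to the circle of radius $|q|^{-1/2}$. Substitute
$x_i=q^{-1/2}y_i$ for $i\leq r$ and use
$x_i(X_i-X_j)=(1-x_ix_j)(1-x_i/x_j)$. The last fraction becomes
\[
\Delta^\sharp\,\frac{\prod_{i\leq r}g_2(y_i^{-1})}
{\prod_{i\leq j\leq r}(1-y_i^{-1}y_j^{-1})}.
\]
Here $\Delta^\sharp$ is the product of three $W_r$-invariant factors: the
weight \eqref{weight} in $y_1,\ldots,y_r$ with $t=0$ and parameters
$q^{-1/2}a_1,q^{-1/2}a_2,q^{1/2}a_3,\ldots,q^{1/2}a_6$; the factor
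$\prod_{i\leq r<j}(q^{1/2}y_i^\pm x_j^\pm;q)_\infty$; and the weight $\Delta$
in $x_{r+1},\ldots,x_n$. Averaging over the inversions of the $y_i$ gives
\[
\int(M_rf)h\,\Delta=\binom nr\int(\mathcal D_{g_2}f)(\mathcal D_{g_2}h)\,
\Delta^\sharp ,
\]
which is symmetric in $f$ and $h$.
\end{proof}

\subsection{}
We can now prove theorem 2.4. By lemmas 3.2 and 3.3, the polynomial
$M_rP_\lambda-E_r(\lambda)P_\lambda$ lies in
$\operatorname{span}\{m_\mu\mid\mu<\lambda\}$ and is orthogonal to this space.
Hence
\[
M_rP_\lambda=E_r(\lambda)P_\lambda\qquad(r=1,\ldots,n-1).
\]
In particular the $M_r$ commute. Let $\lambda\neq\mu$, and let $r$ be the
first index with $\lambda_r\neq\mu_r$. If $r=n$, then $\lambda$ and $\mu$ are
comparable, and $P_\lambda\perp P_\mu$ by definition. If $r<n$, then
$E_r(\lambda)=E_r(\mu)$ would imply $a_1a_2b_rq^{\lambda_r+\mu_r-1}=1$, which
is impossible. So $P_\lambda\perp P_\mu$ by lemma 3.3. \qed

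\section{Factorization and descent in the rank}

\subsection{}
From now on $\Delta=|\delta|^2\rho$ is a regular weight with property (D). It
is convenient to work with antisymmetric functions and the symmetric bilinear
form
\[
(f,g)=\int f(x)g(x^{-1})\rho(x).
\]
It is the inner product of $L^2(\rho)$ on functions with real Fourier
coefficients. Let $\Lambda_n$ be the set of $\ell\in\Z^n$ with
$\ell_1>\cdots>\ell_n>0$. For $\ell\in\Lambda_n$ put
\[
A_\ell=\delta P_{\ell-\varrho},\qquad
F_\ell=\operatorname{span}\{[k]\mid k\in\Lambda_n,\ k\leq\ell\}.
\]
All exponents of an element of $F_\ell$ are $\leq\ell$. The norms $\|A_\ell\|$
are bounded, since $\|A_\ell\|\leq\|[\ell]\|$. Property (D) is equivalent to
the existence, for every $\ell$, of an element of $F_\ell$ with leading term
$[\ell]$ which is orthogonal to all $[k]$ with $k\not\geq\ell$. This element
is $A_\ell$. In other words, the Fourier coefficient of $A_\ell\rho$ at
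$k\in\Lambda_n$ vanishes unless $k\geq\ell$.

\subsection{}
The first consequence of (D) is a product formula.

\begin{prop}
There are functions $\gamma$ and $\kappa$, holomorphic and without zeros near
the closed unit disc, with real Taylor coefficients and
$\gamma(0)=\kappa(0)=1$, such that $\rho$ is a constant multiple of
\begin{equation}\label{factor}
\rho_n(x)=\prod_{i}\gamma(x_i^{\pm})^{-1}
\prod_{i<j}\kappa(x_i^{\pm}x_j^{\pm})^{-1}.
\end{equation}
\end{prop}
\begin{proof}
Let $\ell=N\varrho$ with $N\to\infty$, and let $c$ be a weak limit point in
$L^2(\T^n)$ of $x^{-\ell}A_\ell$. By 4.1, $c$ has constant term one and
Fourier support in $\{\beta\leq0\}$, while $c\rho$ has Fourier support in
$\{\beta\geq0\}$. Take a generic $\xi$ with $\xi_1>\cdots>\xi_n>0$. Split the
Fourier series $\log\rho=\varphi_-+\varphi_0+\varphi_+$ according to the sign
of $\langle\beta,\xi\rangle$. In the identity
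\[
c\,e^{\varphi_-}=c\rho\,e^{-\varphi_0-\varphi_+}
\]
the left side is supported in $\langle\beta,\xi\rangle\leq0$ and the right
side in $\langle\beta,\xi\rangle\geq0$. So both sides equal one, and
$c=e^{-\varphi_-}$. Hence $\varphi_-$ does not depend on $\xi$.

It follows that for $\beta\neq0$ in the Fourier support of $\log\rho$, the
hyperplane $\beta^\perp$ does not meet the open dominant chamber. By
$W_n$-invariance it meets no open chamber. So it is a reflecting hyperplane,
and $\beta$ is proportional to a root. The two $W_n$-orbits of root lines give
$\log\gamma$ and $\log\kappa$.
\end{proof}

\subsection{}
We normalize $\rho=\rho_n$. Formula \eqref{factor} defines a density $\rho_m$
in every rank $m$. Writing the variables in rank $m+1$ as $(x_0,x)$ with
$x\in\T^m$, we have
\[
\rho_{m+1}(x_0,x)=\frac{\rho_m(x)}{C(x_0;x)\,C(x_0^{-1};x)},\qquad
C(u;x)=\gamma(u)\prod_{j=1}^m\kappa(ux_j^{\pm}).
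\]

\begin{prop}
Property \textup{(D)} holds for $\rho_m$ for all $m\leq n$.
\end{prop}
\begin{proof}
Assume (D) in rank $m+1$, fix $\mu\in\Lambda_m$, and let $G$ be a weak limit
point of $x_0^{-N}A_{(N,\mu)}$ as $N\to\infty$. Then $G$ contains only powers
$x_0^k$ with $k\leq0$, and its coefficient $f$ of $x_0^0$ is an element of
$F_\mu$ with leading term $[\mu]$. For $\nu\in\Lambda_m$ the Fourier
coefficient of $G\rho_{m+1}$ at $(k,\nu)$ vanishes unless
$(k,\nu)\geq(0,\mu)$. In particular $G\rho_{m+1}$ contains only powers
$k\geq0$. Hence
\[
G/C(x_0^{-1};x)=G\rho_{m+1}\,C(x_0;x)/\rho_m
\]
is independent of $x_0$, and equals $f$. So $f\rho_m$ is the coefficient of
$x_0^0$ in $G\rho_{m+1}$. Its Fourier coefficient at $\nu$ therefore vanishes
unless $\nu\geq\mu$. By 4.1 this is (D) in rank $m$.
\end{proof}

We use the notations of 4.1 in all ranks $m\leq n$.

\section{Approximate polynomials and their Gram matrix}

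\subsection{}
Let $1\leq m\leq n-1$. For $N\in\Z$ and an antisymmetric Laurent polynomial
$f$ in $m$ variables define
\[
\Psi_{N,f}=\sum_{w\in W_{m+1}/W_m}\operatorname{sgn}(w)\,
w\bigl(x_0^NC(x_0^{-1};x)f(x)\bigr).
\]
For antisymmetric $G$ we have
\begin{equation}\label{pair}
(\Psi_{N,f},G)=(2m+2)\int
\frac{x_0^Nf(x)\rho_m(x)}{C(x_0;x)}\,G(x_0^{-1},x^{-1}).
\end{equation}
For $\ell=(N,\mu)\in\Lambda_{m+1}$ we write $\Psi_\ell=\Psi_{N,A_\mu}$.

\subsection{}
Let $R\in(1,\infty]$ be the supremum of the $r$ for which $\kappa$ is
holomorphic in $|u|<r$ and $\gamma$ is holomorphic in $|u|<\sqrt r$. If
$R=\infty$, then $1/\rho$ is entire. So we assume from now on that
$R<\infty$.

\begin{lem}
{\bf (i)} We have $(\Psi_\ell,[k])=0$ unless $k\geq\ell$. Consequently
$\Psi_\ell=u_\ell A_\ell+e_\ell$ with a scalar $u_\ell$ and
$e_\ell\perp F_\ell$.

{\bf (ii)} For fixed $\mu$ and $r<R$ we have $\|e_{(N,\mu)}\|=O(r^{-N})$ as
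$N\to\infty$.

{\bf (iii)} If $\ell$ and $k$ are incomparable, then
$(\Psi_\ell,\Psi_k)=(e_\ell,e_k)$.
\end{lem}
\begin{proof}
{\bf (i)} Let $\varepsilon_1=(1,0,\ldots,0)$. The coefficient $h_d(x)$ of
$x_0^d$ in $1/C(x_0;x)$ is an invariant Laurent polynomial with exponents
$\leq d\varepsilon_1$. By \eqref{pair}, $(\Psi_\ell,[k])$ is a linear
combination of the numbers $(A_\mu,h_d[\nu])$ with $d\geq0$, $\nu\in\Lambda_m$
and $(N+d,\nu)\in W_{m+1}k$. By (D) in rank $m$, such a number vanishes unless
$\mu\leq\nu+d\varepsilon_1$. In that case $\ell\leq(N+d,\nu)\leq k$.

{\bf (ii)} Expand $C(x_0^{-1};x)$. Consider the terms which have degree $i$ in
the argument of $\gamma$ and total degree $j$ in the arguments of the factors
$\kappa$. Discarding those with $i/2+j>N-\mu_1$ changes $\Psi_\ell$ by
$O(r^{-N})$, uniformly on the torus. It suffices to show that what remains
lies in $F_\ell$.

For this we need $\langle\beta,\xi\rangle\leq s_{|\xi|}(\ell)$ for every
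remaining exponent $\beta$ of $x_0^NC(x_0^{-1};x)A_\mu$ and every
$\xi\in\{0,\pm1\}^{m+1}$, where $|\xi|$ is the number of non-zero entries. Let
$p$ be the number of non-zero entries among $\xi_1,\ldots,\xi_m$. Then
\[
\langle\beta,\xi\rangle\leq\xi_0(N-i-j)+s_p(\mu)+j,
\]
and the required bound follows from $i/2+j\leq N-\mu_1$ in each of the cases
$\xi_0=1,0,-1$.

{\bf (iii)} By {\bf (i)} and (D), the products $(\Psi_\ell,A_k)$,
$(A_\ell,\Psi_k)$ and $(A_\ell,A_k)$ vanish.
\end{proof}

\subsection{}
The Gram matrix of the $\Psi$'s can be computed exactly. Put
\[
S(u)=\frac{\kappa(u)}{\kappa(u^{-1})},\qquad
S_0(u)=\frac{\gamma(u)}{\gamma(u^{-1})},\qquad
v_\eta(x)=\prod_{j=1}^mS(\eta x_j^{\pm}).
\]
For $|z|\geq1$ and $d\geq0$ we define an operator on antisymmetric Laurent
polynomials by
\[
(D_z^{(d)}g)(x)=\sum_{i=1}^m\sum_{\epsilon=\pm1}x_i^{-\epsilon d}\,
\frac{C(x_i^\epsilon;\hat x_i)}{C(x_i^\epsilon/z;\hat x_i)}\,
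g(x_1,\ldots,z^{-\epsilon}x_i,\ldots,x_m),
\]
where $\hat x_i$ is $x$ with $x_i$ omitted. Its values are antisymmetric, real
analytic functions on $\T^m$. Finally put
\[
K^{(d)}_z=S(z)D_z^{(d)}+\frac12\sum_{\eta^2=z}\eta^{-d}S_0(\eta)\,v_\eta .
\]

\begin{prop}
For all $N\in\Z$ and $d\geq0$,
\[
\frac{(\Psi_{N,f},\Psi_{N+d,g})}{2m+2}
=\delta_{d,0}\,(f,g)-[z^N]\,(f,K_z^{(d)}g).
\]
\end{prop}
\begin{proof}
Insert the $2m+2$ terms of $\Psi_{N+d,g}$ in \eqref{pair}. The identity gives
$\delta_{d,0}(f,g)$. The inversion of $x_0$ gives, with $\eta=x_0^{-1}$,
\[
-\int x_0^{2N+d}\frac{C(x_0^{-1};x)}{C(x_0;x)}f(x)g(x^{-1})\rho_m(x)
=-[\eta^{2N+d}]\,S_0(\eta)(f,v_\eta g).
\]
The other $2m$ terms are equal to each other by antisymmetry. For the
transposition of $x_0$ and $x_1$ we put $z=x_1/x_0$ and use
\[
\frac{C(x_1;x_0,\hat x_1)}{C(x_0;x_1,\hat x_1)}
=S(z)\,\frac{C(x_1;\hat x_1)}{C(x_1/z;\hat x_1)}.
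\]
Since $g(x^{-1})=(-1)^mg(x)$, these $2m$ terms add up to
$-[z^N]\,S(z)(f,D_z^{(d)}g)$.
\end{proof}

\subsection{}
We call $(\mu,\nu,d)\in\Lambda_m\times\Lambda_m\times\Z_{\geq0}$ an
\emph{incomparable triple} if $(N,\mu)$ and $(N+d,\nu)$ are incomparable. For
$d\geq1$ this means that $\mu\not\leq\nu+d\varepsilon_1$. For $d=0$ it means
that $\mu$ and $\nu$ are incomparable.

\begin{cor}
For every incomparable triple, $(A_\mu,K_z^{(d)}A_\nu)$ extends to a
holomorphic function of $z$ in the annulus $1<|z|<R^2$.
\end{cor}
\begin{proof}
By lemma 5.2 and proposition 5.3, its $N$-th Laurent coefficient is
$O(r^{-2N})$ for all $r<R$.
\end{proof}

\section{The $q$-difference operator}

\subsection{}
If $\kappa=1$ we are in case {\bf (i)} of theorem 2.5. We assume from now on
that $\kappa\neq1$ and $n\geq4$, so that section 5 applies for $m=1,2,3$.

Let $1<|\eta|\leq\sqrt R$ and put $q=\eta^{-2}$. For
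$b=(b_0,b_+,b_-)\in\C^3$ define
\[
L^{(d)}=b_0D^{(d)}_{1/q}+b_+\eta^{-d}v_\eta+b_-(-\eta)^{-d}v_{-\eta}.
\]
We call $b$ a \emph{null vector} at $\eta$ in rank $m$ if
$(A_\mu,L^{(d)}A_\nu)=0$ for all incomparable triples. The $A_\mu$ form an
orthogonal basis of the antisymmetric $L^2$-functions. So for a null vector,
\begin{equation}\label{raise}
L^{(d)}F_\nu\subset F_{\nu+d\varepsilon_1}\qquad(d\geq1).
\end{equation}
In particular these operators preserve Laurent polynomials.

\subsection{}
A null vector forces first order $q$-difference equations for $\kappa$ and
$\gamma$.

\begin{lem}
Let $b\neq0$ be a null vector at $\eta$ in rank three. Then $b_0\neq0$, and
\[
p(u)=(1-qu)\frac{\kappa(u)}{\kappa(qu)},\qquad
\tilde p(u)=(1-qu^2)(1-q^2u^2)\frac{\gamma(u)}{\gamma(qu)}
\]
are polynomials.
\end{lem}
\begin{proof}
Suppose that $b_0=0$. We may assume that $b_+\neq0$. Applying \eqref{raise}
with $d=1,2$ to $\delta$, we see that $v_\eta$ is a polynomial of total degree
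at most two in $X_1,X_2,X_3$. It is a product of three equal functions of one
variable, so it is constant. This means that $h(u)h(u^{-1})$ is a non-zero
constant, where $h(u)=\kappa(\eta u)/\kappa(u/\eta)$. Now $h$ is holomorphic
for $|u|<|\eta|$, and it has no zeros for $|u|\leq|\eta|^{-1}$. So $h$ extends
to a bounded entire function. Hence $h=1$ and $\kappa=1$, a contradiction.

Next consider the Laurent polynomial
\[
\delta(\tilde x)\prod_{j=1}^3(X_1-\tilde X_j)\cdot
\bigl(\tilde X_1+\tilde X_2+\tilde X_3-X(x_1/q)-X_2-X_3\bigr),
\]
which is antisymmetric in $\tilde x$. Apply $L^{(1)}$ in $\tilde x$, and then
put $\tilde x=x$. The result is a Laurent polynomial. Only the shift
$x_1\mapsto qx_1$ contributes, and it gives a non-zero constant times a
monomial times
\[
\delta(x)\,\tilde p(x_1)\,p(x_1x_2^{\pm})\,p(x_1x_3^{\pm}).
\]
Put $p_1(u)=(1-u)p(u)$ and $\tilde p_1(u)=(1-u^2)\tilde p(u)$. It follows that
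the power series $\tilde p_1(x_1)p_1(x_1x_2^\pm)p_1(x_1x_3^\pm)$ in $x_1$
terminates. Its coefficient of $(x_1x_2)^k$ is the $k$-th coefficient of
$p_1$. So $p_1$ is a polynomial. Then $\tilde p_1$ is rational, and it has no
poles, as one sees by varying $x_2$ and $x_3$. Since $p$ and $\tilde p$ are
holomorphic at $\pm1$, they are polynomials too.
\end{proof}

\subsection{}
Non-zero null vectors are rare, and for this reason one exists.

\begin{prop}
There are an $\eta$ with $|\eta|^2=R$ and a vector $b\neq0$ which is a null
vector at $\eta$ in each of the ranks $1,2,3$.
\end{prop}
\begin{proof}
We first show that at most countably many $\eta$ admit a non-zero null vector
in rank three. If one does, then lemma 6.2 shows that $\kappa$ is meromorphic
in $\C$. Its set $Z$ of zeros and poles is countable. It is not empty, since
otherwise $p(u)=1-qu$ and $\kappa=1$. Take $u_0\in Z$, and suppose that $q$ is
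not a ratio of two elements of $Z\cup\{1\}$. Then $\kappa(u)/\kappa(qu)$ has a
pole at $u_0$ or at $u_0/q$, and neither point is $1/q$. So $p$ is not a
polynomial for such $q$, which proves the claim.

For an incomparable triple, $(A_\mu,K^{(d)}_{\eta^2}A_\nu)$ is the product of
the row vector
\[
\Bigl((A_\mu,D^{(d)}_{\eta^2}A_\nu),\ \eta^{-d}(A_\mu,v_\eta A_\nu),\
(-\eta)^{-d}(A_\mu,v_{-\eta}A_\nu)\Bigr)
\]
with the column vector
$\sigma(\eta)=\bigl(S(\eta^2),\frac12S_0(\eta),\frac12S_0(-\eta)\bigr)^{T}$.
The row is holomorphic for $1<|\eta|<R$, and so is the product by corollary
5.4. By the claim, there are three rows in rank three whose determinant is not
identically zero. By Cramer's rule, $\sigma$ is meromorphic for $1<|\eta|<R$.

By the definition of $R$, the vector $\sigma$ has a pole on the circle
$|\eta|=\sqrt R$. Let $b$ be its leading Laurent coefficient at this pole.
By corollary 5.4, $b$ is annihilated by all the rows, in each of the three
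ranks.
\end{proof}

\subsection{}
We fix $\eta$, $q=\eta^{-2}$ and $b$ as in proposition 6.3.

\begin{prop}
We have $\deg p\leq1$ and $\deg\tilde p\leq6$. Consequently $\Delta$ is the
weight \eqref{weight} with $M=6$, $q\neq0$ and $t\neq q$.
\end{prop}
\begin{proof}
The coefficient of the shift $x_1\mapsto qx_1$ in $L^{(d)}$ is
$b_0x_1^{-d}B(x)$, where
\begin{equation}\label{B}
B(x)=\frac{\tilde p(x_1)}{(1-qx_1^2)(1-q^2x_1^2)}
\prod_{j=2}^m\frac{p(x_1x_j)\,p(x_1/x_j)}{(1-qx_1x_j)(1-qx_1/x_j)}.
\end{equation}
The multiplication term of $L^{(1)}$ is also rational, since $L^{(1)}\delta$
is a Laurent polynomial.

Let $\xi$ be generic. By \eqref{raise}, $L^{(1)}$ raises the $\xi$-degree of
$[\ell]$ by at most $\max_i|\xi_i|$. Hence each coefficient of $L^{(1)}$ has
$\xi$-degree at most $\max_i|\xi_i|$. Indeed, otherwise the leading terms
would give a linear relation between the functions $1$ and $q^{\pm\ell_i}$ of
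$\ell\in\Lambda_m$. By continuity the bound holds for all $\xi$. For $m=3$ and
$\xi=(0,1,1)$ it reads $2(\deg p-1)\leq1$. For $m=1$ and $\xi=1$ it reads
$\deg\tilde p-5\leq1$.

Write $p(u)=1-tu$ and $\tilde p(u)=\prod_{s=1}^6(1-a_su)$. Iterating the
equations of lemma 6.2 gives
\[
\kappa(u)=\frac{(tu;q)_\infty}{(qu;q)_\infty},\qquad
\gamma(u)=\frac{\prod_{s=1}^6(a_su;q)_\infty}{(qu^2;q)_\infty}.
\]
These functions have no zeros in the closed unit disc, so $|t|<1$ and
$|a_s|<1$. Also $t\neq q$, since $\kappa\neq1$. Thus $1/q$ is the only pole of
$\kappa$ of smallest modulus. As $\kappa$ and $\gamma$ are real, so are $q$,
$t$ and $\tilde p$.
\end{proof}

\section{The fifth and the sixth parameter}

\subsection{}
If $t=0$ we are in case {\bf (iii)} of theorem 2.5, and if
$\deg\tilde p\leq4$ we are in case {\bf (ii)}. In this section we assume that
\[
t\neq0,\qquad k:=\deg\tilde p-4\in\{1,2\},
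\]
and we derive a contradiction. Let $L'$ and $L$ be the operator $L^{(0)}$ in
rank one and rank two respectively.

By proposition 6.4, the only singularity of $(f,K_z^{(0)}g)$ in
$1\leq|z|<R^2$ is a simple pole at $z=1/q$. The residue is a fixed non-zero
multiple of $(f,L^{(0)}g)$. Proposition 5.3 shows that $(f,K_z^{(0)}g)$ is
symmetric in $f$ and $g$. So $L'$ and $L$ are symmetric. They preserve Laurent
polynomials, by \eqref{raise} and the identity
\[
\Bigl[\sum_iX_i,L^{(1)}\Bigr]=(1-q)\bigl(L^{(0)}-q^{-1}L^{(2)}\bigr).
\]
Since $b$ is a null vector in rank two,
\begin{equation}\label{noinc}
(A_\mu,LA_\nu)=0\qquad\text{if $\mu,\nu\in\Lambda_2$ are incomparable.}
\end{equation}

\subsection{}
In rank two put $H_1=X_1+X_2$ and $H_2=X_1X_2$. For an operator $O$ we write
$OA_\ell=\sum_vO_v(\ell)A_{\ell+v}$, and we call the $v$ which occur the
\emph{steps} of $O$. If $O$ is symmetric, then
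\begin{equation}\label{adj}
O_v(\ell)\,\|A_{\ell+v}\|^2=O_{-v}(\ell+v)\,\|A_\ell\|^2 .
\end{equation}
Hence the steps of $H_1$ satisfy $|s_1(v)|,|s_2(v)|\leq1$, and those of $H_2$
satisfy $|s_1(v)|\leq1$, $|s_2(v)|\leq2$.

Since $t\neq0$, the factors $(1-tu)/(1-qu)$ in \eqref{B} have degree zero in
every direction. So has $v_{\pm\eta}$, because
$S(\eta x_j^\pm)=h(x_j)h(x_j^{-1})$ with $h(u)=(1-t\eta u)/(1-u/\eta)$.
Therefore the steps of $L$ satisfy $|s_1(v)|,|s_2(v)|\leq k$. Only the shift
$x_1\mapsto qx_1$ raises the degree in $x_1$, and $b_0B(x)\sim\theta x_1^k$
as $x_1\to\infty$, with a constant $\theta\neq0$. Comparing leading
coefficients in $x_1$ gives
\begin{equation}\label{top}
L_v(N,j)=\theta q^N(H_1^k)_v(N,j)\qquad\text{if }v_1=k.
\end{equation}

Let $Q_j$ ($j\geq1$) be the polynomials $A_j$ in rank one, and put
$h_j=(Q_j,Q_j)$. In the same way, $L'Q_j=\theta'q^jQ_{j+k}$ plus lower terms,
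with $\theta'\neq0$.

\subsection{}
All asymptotic statements below are for $N\to\infty$ with $j$ fixed.

\begin{lem}
{\bf (i)} The coefficients of $H_1$ and $H_2$ at $(N,j)$ are bounded, and
$(H_1)_{(0,1)}(N,j)\to1$.

{\bf (ii)} There is a constant $c_0\neq0$ such that
$(H_1)_{(-1,k)}(N,j)\sim c_0q^{N+j}$.

{\bf (iii)} We have $(H_2)_{(-1,r)}(N,j)=O(q^N)$ for $r=2,3$.
\end{lem}
\begin{proof}
By proposition 5.3 and 7.1, the Gram matrix of the $\Psi_{(N,j)}$ is
asymptotically diagonal, and
\[
(\Psi_{(N,i)},\Psi_{(N,j)})=4\delta_{ij}h_j+4c\,q^N(L'Q_i,Q_j)+o(q^N)
\]
with $c\neq0$. Let $f_{N,j}(x_2)$ be the coefficient of $x_1^N$ in
$A_{(N,j)}$. It is $Q_j$ plus lower terms. By \eqref{pair},
$(\Psi_{(N,i)},A_{(N,j)})=4(Q_i,f_{N,j})$. Taking $i=j$ and using lemma 5.2
we find $u_{(N,j)}\to1$ and $\|A_{(N,j)}\|^2\to4h_j$. Thus
$\|A_{(N,j)}-\Psi_{(N,j)}\|\to0$. Now {\bf (i)} follows from
\[
H_1\Psi_{N,f}=\Psi_{N+1,f}+\Psi_{N-1,f}+\Psi_{N,Xf},\qquad
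H_2\Psi_{N,f}=\Psi_{N+1,Xf}+\Psi_{N-1,Xf}.
\]

For $i<j$ we have
\[
(\Psi_{(N,i)},\Psi_{(N,j)})=4u_{(N,j)}(Q_i,f_{N,j})+(e_{(N,i)},e_{(N,j)}).
\]
The last term is $o(q^N)$ by lemma 5.2{\bf (ii)}, since $R=1/|q|$. Hence
\[
f_{N,j}=Q_j+c\,q^N\sum_{i<j}h_i^{-1}(L'Q_i,Q_j)\,Q_i+o(q^N).
\]
The leading coefficients in $x_1$ of $H_1A_{(N,j)}$ and $H_2A_{(N,j)}$ give
\[
f_{N,j}=\sum_r(H_1)_{(1,-r)}(N,j)f_{N+1,j-r},\quad
Xf_{N,j}=\sum_r(H_2)_{(1,-r)}(N,j)f_{N+1,j-r}.
\]
The first formula yields
$(H_1)_{(1,-k)}(N,j)\sim c(1-q)\theta'q^{N+j-k}h_j/h_{j-k}$ for $j>k$. The
second formula and the three term recurrence for the $Q_j$ yield
$(H_2)_{(1,-r)}(N,j)=O(q^N)$ for $r\geq2$. Now apply \eqref{adj}.
\end{proof}

\subsection{}
Suppose that $k=2$. By 7.2, the step $(2,-4)$ of $H_1^2$ arises only from
two steps $(1,-2)$ of $H_1$. By lemma 7.3{\bf (ii)}, \eqref{adj} and
\eqref{top}, we get $L_{(2,-4)}(N,j)\neq0$ for $j\geq5$ and large $N$. But
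$(N,j)$ and $(N+2,j-4)$ are incomparable. This contradicts \eqref{noinc}.

\subsection{}
Suppose from now on that $k=1$. By \eqref{noinc}, \eqref{top} and
\eqref{adj}, neither $L$ nor $H_1$ has the steps $\pm(1,-2)$. So these
operators raise $j$ by at most one, and they do so through the steps $(0,1)$
and $(-1,1)$. Put
\[
\alpha=(H_1)_{(0,1)}\to1,\qquad \beta=(H_1)_{(-1,1)}\sim c_0q^{N+j}.
\]

\begin{lem}
There is a constant $\theta''\neq0$ such that
$L_{(0,1)}(N,j)\to\theta''q^j$. Furthermore,
$L_{(-1,1)}(N,j)=\theta q^{N-1}\beta(N,j)$.
\end{lem}
\begin{proof}
The second formula follows from \eqref{top} and \eqref{adj}. For the first we
compute the coefficient of $x_1^Nx_2^{j+1}$ in $LA_{(N,j)}$ in two ways. The
coefficients of the $A_\ell$ are bounded by 4.1. So the expansion in the
$A_\ell$ gives $L_{(0,1)}(N,j)+O(q^N)$, by \eqref{top}.

Now expand the coefficients of $L$ for $|x_1|\gg|x_2|\gg1$. Only the shifts
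$x_1\mapsto qx_1$ and $x_2\mapsto qx_2$ raise the total degree. The first
contributes $O(q^N)$. By \eqref{B}, the coefficient of the second has leading
term $\theta''x_2$, where $\theta''$ is a non-zero multiple of $t$. It
contributes $\theta''q^j$.
\end{proof}

\subsection{}
A priori $H_2$ could raise $j$ by two or three. We show that it does not.

\begin{lem}
For each $j$ and all large $N$, the coefficients of $H_2$ at $(N,j)$ for the
steps $(-1,3)$, $(-1,2)$ and $(0,2)$ vanish.
\end{lem}
\begin{proof}
We treat first $r=3$ and then $r=2$. Put $\zeta=(H_2)_{(0,r)}$, which is zero
for $r=3$, and $y=(H_2)_{(-1,r)}$. The components of $[H_1,H_2]=0$ which raise
$j$ by $r+1$ are
\begin{align*}
\alpha(N,j+r)\zeta(N,j)&=\zeta(N,j+1)\alpha(N,j),\\
\alpha(N-1,j+r)y(N,j)+\beta(N,j+r)\zeta(N,j)
&=y(N,j+1)\alpha(N,j)\\
&\qquad+\zeta(N-1,j+1)\beta(N,j),\\
\beta(N-1,j+r)y(N,j)&=y(N-1,j+1)\beta(N,j).
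\end{align*}
Write $y(N,j)=c_0q^N\tilde y(N,j)$, and put
\[
\zeta_N=\zeta(N,1),\qquad d_N=q^r\zeta_N-\zeta_{N-1},\qquad
V_N=(d_N,\zeta_N,\tilde y(N,1)).
\]
The vectors $V_N$ are bounded by lemma 7.3. The three equations give
\begin{align*}
\zeta(N,j)&=\zeta_N(1+o(1)),\\
\tilde y(N,j+1)&=\tilde y(N,j)+q^jd_N+o(|V_N|),\\
\tilde y(N-1,j+1)&=q^r\tilde y(N,j)(1+o(1)).
\end{align*}
Use the last relation for $j=1$ and $j=2$. Up to errors
$o(|V_N|+|V_{N-1}|)$ we obtain
\[
d_{N-1}=q^{r-1}d_N,\qquad \zeta_{N-1}=q^r\zeta_N-d_N,\qquad
\tilde y(N-1,1)=q^r\tilde y(N,1)-q^rd_N.
\]
This linear map has eigenvalues $q^{r-1},q^r,q^r$. So in a suitable norm
$|V_{N-1}|\leq\tau|V_N|$ for large $N$, with $\tau<1$. As $V_N$ is bounded,
$V_N=0$ for large $N$. The first two equations then give the result for
each $j$.
\end{proof}

\subsection{}
Each term of $L$ leaves one of $X_1,X_2$ unchanged. The resultant
\[
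\prod_{i,j=1}^2(X_i-\tilde X_j)=(H_2-\tilde H_2)^2+
(H_1-\tilde H_1)(H_1\tilde H_2-H_2\tilde H_1)
\]
therefore vanishes when $\tilde x$ is $x$ or any of its shifts occurring in
$L$. This gives the operator identity
\[
[H_2,[H_2,L]]+[H_1,\,H_1LH_2-H_2LH_1]=0.
\]
Let $I_1$, $I_2$ and $I$ be the parts of $H_1$, $H_2$ and $L$ which raise $j$
by exactly one. For fixed $j$ and large $N$, none of the three operators
raises $j$ by more, by 7.5 and lemma 7.6. Taking the components of highest
order in $j$ we find
\begin{equation}\label{serre}
[I_1,I_2]=0,\qquad [I_1,Y]=0,\qquad Y:=I_1II_2-I_2II_1 .
\end{equation}

The steps of $I_2$ are $(1,1)$ with coefficient one, $(0,1)$ with a
coefficient which we call $\chi$, and $(-1,1)$. The component $(0,2)$ of
$[I_1,I_2]=0$ shows that
\begin{equation}\label{chi}
(\chi/\alpha)(N,j+1)-(\chi/\alpha)(N,j)=O(q^N).
\end{equation}
Let $G$ be the diagonal operator $A_{(N,j)}\mapsto\theta''q^jA_{(N,j)}$. Since
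$I_1$ and $I_2$ commute, $Y$ does not change if we replace $I$ by
$\tilde I=I-I_1G$. By lemma 7.5,
\[
\tilde I_{(0,1)}(N,j)=o(1),\qquad
\tilde I_{(-1,1)}(N,j)\sim-c_0\theta''q^{N+2j}.
\]

In particular $Y_{(1,3)}=o(1)$. Consider now $Y_{(0,3)}$. The terms which
contain both $\tilde I_{(0,1)}$ and $\beta$ are $o(q^N)$. The terms which
contain $\chi$ add up to
\[
\tilde I_{(0,1)}(N,j+1)\bigl(\alpha(N,j+2)\chi(N,j)-\chi(N,j+2)\alpha(N,j)\bigr),
\]
and this is $o(q^N)$ by \eqref{chi}. The two remaining terms give
\begin{align*}
Y_{(0,3)}(N,j)&=\alpha(N,j+2)\tilde I_{(-1,1)}(N+1,j+1)
-\tilde I_{(-1,1)}(N,j+1)\alpha(N,j)+o(q^N)\\
&=c_0\theta''(1-q)q^{N+2j+2}+o(q^N).
\end{align*}
Hence the component $(0,4)$ of $[I_1,Y]$ at $(N,j)$ is
\[
Y_{(0,3)}(N,j)-Y_{(0,3)}(N,j+1)+o(q^N)
=c_0\theta''(1-q)(1-q^2)q^{N+2j+2}+o(q^N).
\]
This is non-zero for large $N$, which contradicts \eqref{serre}.

So $t=0$ or $\deg\tilde p\leq4$. Together with 6.1 and proposition 6.4, this
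completes the proof of theorem 2.5. \qed

\begin{thebibliography}{DMR}

\bibitem[AW]{AW} R. Askey, J. Wilson, \emph{Some basic hypergeometric
orthogonal polynomials that generalize Jacobi polynomials}, Mem. Amer. Math.
Soc. \textbf{54} (1985), no. 319.

\bibitem[DO]{DO} P. Deift, J. \"Ostensson, \emph{A Riemann-Hilbert approach to
some theorems on Toeplitz operators and orthogonal polynomials}, J. Approx.
Theory \textbf{139} (2006), 144--171.

\bibitem[vD1]{vD1} J.F. van Diejen, \emph{Self-dual Koornwinder-Macdonald
polynomials}, Invent. Math. \textbf{126} (1996), 319--339.

\bibitem[vD2]{vD2} J.F. van Diejen, \emph{Asymptotics of multivariate
orthogonal polynomials with hyperoctahedral symmetry}, in: Contemp. Math.
\textbf{417} (2006); arXiv:math/0412532.

\bibitem[DMR]{DMR} J.F. van Diejen, A.C. de la Maza, S. Ryom-Hansen,
\emph{Bernstein-Szeg\H{o} polynomials associated with root systems}, Bull.
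London Math. Soc. \textbf{39} (2007), 837--847.

\bibitem[G]{G} R.A. Gustafson, \emph{Some $q$-beta integrals on $SU(n)$ and
$Sp(n)$ that generalize the Askey-Wilson and Nasrallah-Rahman integrals}, SIAM
J. Math. Anal. \textbf{25} (1994), 441--449.

\bibitem[HL]{HL} H. Helson, D. Lowdenslager, \emph{Prediction theory and
Fourier series in several variables}, Acta Math. \textbf{99} (1958), 165--202.

\bibitem[KM]{KM} E.G. Kalnins, W. Miller, \emph{Symmetry techniques for
$q$-series: Askey-Wilson polynomials}, Rocky Mountain J. Math. \textbf{19}
(1989), 223--230.

\bibitem[Ke]{Ke} S.V. Kerov, \emph{Generalized Hall-Littlewood symmetric
functions and orthogonal polynomials}, Adv. Soviet Math. \textbf{9} (1992),
67--94.

\bibitem[Ko]{Ko} T.H. Koornwinder, \emph{Askey-Wilson polynomials for root
systems of type $BC$}, Contemp. Math. \textbf{138} (1992), 189--204.

\bibitem[M]{M} I.G. Macdonald, \emph{Orthogonal polynomials associated with
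root systems}, S\'em. Lothar. Combin. \textbf{45} (2000), B45a.

\bibitem[NS]{NS} M. Noumi, J.V. Stokman, \emph{Askey-Wilson polynomials: an
affine Hecke algebraic approach}, arXiv preprint (January 2000).

\bibitem[Ra]{Ra} E.M. Rains, \emph{$BC_n$-symmetric polynomials}, Transform.
Groups \textbf{10} (2005), 63--132.

\bibitem[Ru]{Ru} S.N.M. Ruijsenaars, \emph{Factorized weight functions vs.
factorized scattering}, Comm. Math. Phys. \textbf{228} (2002), 467--494.

\bibitem[S]{S} S. Sahi, \emph{Nonsymmetric Koornwinder polynomials and
duality}, Ann. of Math. \textbf{150} (1999), 267--282.

\bibitem[Si]{Si} B. Simon, \emph{Meromorphic Szeg\H{o} functions and
asymptotic series for Verblunsky coefficients}, Acta Math. \textbf{195}
(2005), 267--285.

\end{thebibliography}

\end{document}
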